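\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\OS}{\mathsf{OPT}^{\mathrm{Static}}}
\newcommand{\OD}{\mathsf{OPT}^{\mathrm{DP}}}
\newcommand{\SMLA}{\textsf{Static-MLA}}
\newcommand{\DMLA}{\textsf{Dynamic-MLA}}
\newcommand{\poly}{\mathrm{poly}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{Maximum Load Assortment Optimization:\\ Exact Static Solutions and an Efficient Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In maximum load assortment optimization, $T$ customers choose among $n$ products under the Multinomial Logit model, and the goal is to maximize the expected number of customers who select the most popular product. El Housni, Ibn Brahim, and Segev gave a polynomial-time approximation scheme for the static formulation and a quasi-polynomial one for the dynamic formulation. They also placed the adaptivity gap between $4/3$ and $4$.

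We improve all three results. First, a weight-ordered assortment is always exactly optimal in the static formulation, which can therefore be solved in time polynomial in $n$ and $T$. Second, the dynamic formulation admits a randomized $(1-\eps)$-approximate policy that runs in $2^{\poly(1/\eps)}n^{O(1)}$ time. These results answer two open questions of that paper. Third, the adaptivity gap is at most $2$, is strictly larger than $4/3$, and tends to $1$ as the optimal load grows.
\end{abstract}

\section{Introduction}

In assortment optimization, a seller decides which products to display, and customers respond according to a discrete choice model. The usual objectives are revenue and market share. \citet{EIS} introduced a different one: to have as many customers as possible select the \emph{same} product. It arises when a grocer wants nearby customers to share a delivery slot, or when an organizer wants participants to agree on a meeting time.

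\paragraph{Informal model description.}
Customers arrive one at a time, and each either picks an offered product or leaves. The \emph{load} of a product is the number of customers who pick it, and we maximize the expected maximum load. In \SMLA, everyone sees the same assortment. In \DMLA, each assortment may depend on earlier choices. The \emph{adaptivity gap} is the supremum, over all instances, of the ratio between the dynamic and static optima.

\citet{EIS} ask whether \SMLA\ is NP-hard, whether \DMLA\ has a polynomial-time approximation scheme (PTAS), and what the adaptivity gap is. We answer the first two questions and narrow the third.

\subsection{Fundamental challenges}

The static objective is not monotone in the preference weights, since a heavier product draws customers away from the eventual winner. Hence, replacing an offered product by a heavier one may hurt, and the natural exchange argument fails.

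In the dynamic setting, the state is an entire load vector. The known scheme compresses it by counting the products of each rounded weight and each load. There can be logarithmically many weight classes, so this approach is quasi-polynomial even when loads are bounded by a constant.

\subsection{Main contributions}

The table compares our results with those of \citet{EIS}, which to our knowledge are the best previously known.

\begin{center}
\begin{tabular}{lll}
\toprule
& Previous & This paper\\
\midrule
Weight-ordered assortments, static & $1/2$-approximate & optimal\\
\SMLA & PTAS & exact, $O(nT^3)$ operations\\
\DMLA, factor $1-\eps$ & $n^{O_\eps(\log^3 n)}$ time & $2^{\poly(1/\eps)}n^{O(1)}$ time\\
Adaptivity gap & in $[4/3,\,4]$ & in $[1.3346,\,2]$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{The static setting.}
\begin{itemize}
\item \emph{An exact algorithm.} We prove that the objective is quasi-convex in each preference weight. Thus, if deleting a product does not help, replacing it by a heavier one does not hurt. It follows that offering the $k$ heaviest products is optimal for some $k$ (Theorem~\ref{thm:static}). The argument also handles cardinality and matroid constraints.
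\end{itemize}

\paragraph{The dynamic setting.}
\begin{itemize}
\item \emph{Adaptivity gaps.} We prove an upper bound of $2$, previously known only for identical weights. We also show that adaptivity adds at most $O(\sqrt{s\log s})$ to a large static optimum $s$, which is tight up to the factor $\sqrt{\log s}$ (Theorems~\ref{thm:gap} and~\ref{thm:lower}).
\item \emph{An efficient approximation scheme.} Instead of reducing the number of states, we reduce the numbers of decision rounds and of actions, and then sample (Theorem~\ref{thm:eptas}). The resulting policy is randomized, as is the quasi-polynomial one.
\end{itemize}

\subsection{Related literature}

\paragraph{Assortment optimization.}
Revenue-ordered assortments maximize revenue under the Multinomial Logit model \citep{TvR}, and Theorem~\ref{thm:static} is the analogue for maximum load. Lemma~\ref{lem:mix} is the known sales-based description of this model \citep{Top,GRS}. From \citet{EIS} we take the thinning argument, the comparison with a prefix of total weight about $1$, and the idea of capping loads.

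\paragraph{Balls and bins.}
Our generating function for the multinomial maximum is classical; see \citet{Levin}. We analyze it with standard total positivity arguments \citep{Karlin}. Our exchange lemma is related to the majorization couplings of \citet{ABKU} and \citet{EIS}, but it allows unequal bins and several balls per round.

\paragraph{Stochastic dynamic programs.}
Policies with few adaptive rounds appear in the approximation schemes of \citet{BGK} and \citet{FLX}. We obtain such policies by a lookahead argument with Poisson clocks. We optimize over them by the sparse sampling method of \citet{KMN}.

\section{Problem Formulation}

\paragraph{The MNL choice model.}
The products $\Nc=\{1,\dots,n\}$ have weights $v_1\ge\dots\ge v_n>0$, and the no-purchase option $0$ has weight $1$. A customer offered $S\subseteq\Nc$ picks $i\in S$ with probability $\phi_i(S)=v_i/(1+v(S))$, where $v(S)=\sum_{j\in S}v_j$. We set $\phi_i(S)=0$ for products outside $S$. Write
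\[
V=v(\Nc),\qquad p_i=\frac{v_i}{1+v_i},\qquad |x|=\sum_{i\in\Nc}x_i ,
\]
so that $\phi_i(S)\le p_i$ always. The \emph{weight-ordered} assortments are the prefixes $[k]=\{1,\dots,k\}$.

\paragraph{The two formulations.}
Let $M(S)$ be the maximum load when all $T$ customers are offered $S$, and let $\OS=\max_S\E(M(S))$. Let $\OD(U)$ be the largest expected maximum load of an adaptive policy that offers only products from $U$, and let $\OD=\OD(\Nc)$.

For $q\ge0$ with $|q|\le1$, let $Y(q)$ be the maximum load of $T$ independent customers, each picking product $i$ with probability $q_i$. Thus $M(S)$ is distributed as $Y(\phi(S))$.

\paragraph{Feasible processes.}
Let $\Pc(U)$ be the set of vectors $x\ge0$ supported on $U$ with $x_i\le v_i(1-|x|)$ for all $i$.

\begin{lemma}\label{lem:mix}
Every $x\in\Pc(U)$ is the vector of choice probabilities of an efficiently samplable random assortment $S\subseteq U$.
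\end{lemma}
\begin{proof}
Put $u=x/(1-|x|)\le v$ and $S_z=\{i:u_i>zv_i\}$. Draw $z\in[0,1]$ with density $(1+v(S_z))/(1+|u|)$ and offer $S_z$. Product $i$ is picked with probability $u_i/(1+|u|)=x_i$.
\end{proof}

A \emph{process} is a sequence of customer choices in which customer $t$, conditional on the past, chooses according to some vector $x^t$. The past may include auxiliary randomness. We call the process \emph{$U$-feasible} if $x^t\in\Pc(U)$ always. By Lemma~\ref{lem:mix} and backward induction, such a process has expected maximum load at most $\OD(U)$.

\begin{lemma}\label{lem:thin}
Let $M$ be the maximum load of a process with $T$ customers, and let $\rho\in[0,1]$.
\begin{enumerate}
\item[(a)] If $x^t\le q$ always and $|q|\le1$, then $Y(q)$ stochastically dominates $M$.
\item[(b)] If $\rho x^t\in\Pc(U)$ always, then $\OD(U)\ge\rho\,\E(M)$. Also, $\E(Y(\rho q))\ge\rho\,\E(Y(q))$ for all $q$.
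\item[(c)] The dynamic optimum with $T'\le T$ customers is at least $(T'/T)\,\OD$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), assign disjoint intervals of lengths $q_i$ to the products, and generate both choices of each customer from one uniform variable.

For the rest, keep a random set of customers that is independent of the choices and contains each customer with probability $\rho$. Conditional on the choices, a most loaded product retains $\rho M$ customers in expectation. For (b), keep customers independently and turn the others into no-purchases. For (c), keep a uniformly random set of $T'$ customers of an optimal policy.
\end{proof}

\section{The Static Setting: An Exact Algorithm}\label{sec:static}

\begin{theorem}\label{thm:static}
Some weight-ordered assortment is optimal for \SMLA. It can be found with $O(nT^3)$ arithmetic operations.
\end{theorem}

\subsection{Structural lemmas}

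For $u\in\mathbb{R}^n_+$, let $F(u)=\E(Y(u/(1+|u|)))$ be the value of offering products with weights $u$. A zero weight amounts to omitting the product. Let $\lambda_i$ be the probability that no product has a larger load than $i$ after $T-1$ customers. It is positive, since all of them may leave.

The key step is the next lemma, proved in Appendix~\ref{app:static}.

\begin{lemma}\label{lem:ratio}
Let $i\ne k$ and $u_i>0$. With all other weights fixed, $\lambda_i/\lambda_k$ is non-increasing in $u_k>0$.
\end{lemma}

\begin{lemma}\label{lem:quasi}
The function $F$ is quasi-convex in each coordinate. That is, on any interval of values of $u_k$, its maximum is attained at an endpoint.
\end{lemma}
\begin{proof}
Let $Z=1+|u|$, and let $\phi_j=u_j/Z$ for $j=0,\dots,n$, with $u_0=1$. The expected maximum load is symmetric and multilinear in the choice distributions of the $T$ customers. Hence
\[
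\frac{\partial F}{\partial u_k}=T\sum_{j=0}^n\frac{\partial\phi_j}{\partial u_k}\cdot\E(\text{maximum load}\mid\text{the last customer picks }j).
\]
The conditional expectation is $\mu+\lambda_j$, where $\mu$ is the expected maximum load after $T-1$ customers and $\lambda_0=0$. The derivatives of the $\phi_j$ sum to zero, so $\mu$ cancels, leaving
\[
\frac{\partial F}{\partial u_k}
=\frac{T\lambda_k}{Z^2}\Bigg((Z-u_k)-\sum_{i\in\Nc\setminus\{k\}}u_i\,\frac{\lambda_i}{\lambda_k}\Bigg).
\]
Since $Z-u_k$ does not depend on $u_k$, Lemma~\ref{lem:ratio} shows that the bracket is non-decreasing in $u_k$. So the derivative can change sign only from negative to positive.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:static}}

Among the optimal assortments, choose $S$ with the smallest sum of indices. If $S$ is not a prefix, there are $j<i$ with $i\in S$ and $j\notin S$. Since $0\le v_i\le v_j$, Lemma~\ref{lem:quasi} gives
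\[
\E(M(S))\le\max\big\{\E(M(S\setminus\{i\})),\ \E(M((S\setminus\{i\})\cup\{j\}))\big\}.
\]
Both assortments on the right have a smaller sum of indices, a contradiction.

It remains to evaluate all prefixes. With $E_x(z)=\sum_{r=0}^xz^r/r!$, the multinomial formula gives
\[
\P(M([k])\le x)=\frac{T!}{(1+v([k]))^T}\cdot[z^T]\Big(e^z\prod_{i\le k}E_x(v_iz)\Big),
\]
where $[z^T]$ extracts the coefficient of $z^T$. For each $x\le T$, these probabilities for all $k$ are obtained from $n$ multiplications of polynomials truncated at degree $T$. This takes $O(nT^3)$ operations in total, on numbers of polynomial bit length. \qed

\begin{corollary}
Suppose that the assortment must be independent in a given matroid. Then some prefix of the greedy maximum-weight basis is optimal.
\end{corollary}
\begin{proof}
The $r$-th heaviest element of an independent set is no heavier than the $r$-th element of the greedy basis. By Lemma~\ref{lem:quasi}, applied one coordinate at a time, some subset of that basis is at least as good as the independent set. Now apply Theorem~\ref{thm:static} to the basis.
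\end{proof}

\section{The Dynamic Setting: Adaptivity Gaps}\label{sec:gap}

\subsection{Main results}

\begin{theorem}\label{thm:gap}
Every instance satisfies $\OD\le2\cdot\OS$. Moreover, for every $\theta\in(0,1/2]$,
\begin{equation}\label{eq:additive}
\OD\le(1+4\theta)\cdot\OS+\frac1\theta\ln\frac5\theta .
\end{equation}
In particular, $\OD\le s+O(\sqrt{s\ln s})$ as $s=\OS\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:lower}
The adaptivity gap exceeds $1.3346$. Moreover, there are instances with $s=\OS\to\infty$ and $\OD\ge s+(\frac1{4\pi}-o(1))\sqrt s$.
\end{theorem}

\subsection{Auxiliary claims}

\paragraph{Allocation programs.}
We will use several control problems of the following form. The state is a pair $(\ell,t)$, where $\ell\in\mathbb{Z}^n$ is the load vector and $t$ belongs to a finite set. There are finitely many rounds, each consisting of three steps.
\begin{enumerate}
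\item The controller picks $x\ge0$ with $\sigma=|x|$ in a fixed interval $[0,\bar\sigma]$ and $x_i\le c_i(\sigma)$ for all $i$. The capacities $c_1(\sigma)\ge\dots\ge c_n(\sigma)\ge0$ are continuous in $\sigma$.
\item A bounded number $h$ of \emph{hits} and the next value of $t$ are drawn. Their joint law depends only on $(\sigma,t)$ and is continuous in $\sigma$, with $h=0$ when $\sigma=0$.
\item Each hit independently adds one to the load of a product, namely to $\ell_i$ with probability $x_i/\sigma$.
\end{enumerate}
The final reward is $\max_i\ell_i$. Let $J_r(\ell,t)$ be the optimal value with $r$ rounds left, and let $Q_r(\ell,t,x)$ be the optimal value when the first action is $x$. Optimal actions exist by compactness.

The next lemma, proved in Appendix~\ref{app:exchange}, says that a product with both a larger capacity and a larger load deserves priority.

\begin{lemma}[Exchange]\label{lem:exchange}
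Let $i<j$ and $\ell_i\ge\ell_j$. Given an action $x$, define $x'$ by $x'_i=\min\{c_i(|x|),x_i+x_j\}$ and $x'_j=x_i+x_j-x'_i$, leaving the other coordinates unchanged. Then $Q_r(\ell,t,x')\ge Q_r(\ell,t,x)$.
\end{lemma}

\begin{corollary}\label{cor:confine}
Suppose that $\sum_{i\le k}c_i(\sigma)\ge\sigma$ for all $\sigma$. Starting from zero loads, some optimal policy uses only products in $[k]$.
\end{corollary}
\begin{proof}
In each state, take an optimal action $x$ that minimizes $\sum_iix_i$. Suppose that all loads outside $[k]$ are zero and that $x_j>0$ for some $j>k$. Lemma~\ref{lem:exchange} forces $x_i=c_i(|x|)$ for all $i\le k$. Then $\sum_{i\le k}x_i\ge|x|$, contradicting $x_j>0$.
\end{proof}

A \emph{one-customer program} is an allocation program with $T$ rounds, $\bar\sigma=1$, and $h\sim\mathrm{Bernoulli}(\sigma)$. Its action is simply the vector of choice probabilities. If every $\phi(S)$ is an allowed action, its value is at least $\OD$. Here is a first application.

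\begin{lemma}\label{lem:prefix}
If $W=v([k])$, then $\OD([k])\ge\frac W{1+W}\cdot\OD$.
\end{lemma}
\begin{proof}
Take the one-customer program with $c_i(\sigma)=v_i(1-\sigma+1/W)$, which allows every $\phi(S)$. The first $k$ capacities sum to at least $1$, so an optimal policy uses only $[k]$. With $\rho=W/(1+W)$, its actions satisfy $\rho x_i\le v_i(1-\rho|x|)$. Thus $\rho x\in\Pc([k])$, and Lemma~\ref{lem:thin}(b) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

\paragraph{The factor $2$.}
If $V\le1$, then $\phi(S)\le v$ for all $S$, and Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:small}
\OD\le\E(Y(v))\le(1+V)\cdot\E(M(\Nc)).
\end{equation}
Otherwise, let $k$ be minimal with $W=v([k])\ge1$. Put $q_i=v_i/W$ for $i\le k$ and $q_i=0$ for $i>k$. Since $W<1+v_k$, we have $q_i\ge p_i$ for $i\le k$.

Take the one-customer program with capacities $q_1,\dots,q_k,p_{k+1},\dots,p_n$. These are non-increasing and allow every $\phi(S)$. By Corollary~\ref{cor:confine}, an optimal policy always has $x\le q$. Since $\phi([k])=\frac W{1+W}\,q$, Lemma~\ref{lem:thin} yields
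\[
\OD\le\E(Y(q))\le\frac{1+W}W\cdot\E(M([k]))\le2\cdot\OS .
\]

\paragraph{The additive bound.}
Now take the one-customer program with capacities $p_i$. Let $k$ be minimal with $\sum_{i\le k}p_i\ge1$, or let $k=n$ if there is no such index. By Corollary~\ref{cor:confine}, an optimal policy uses only $[k]$. Its maximum load $M$ satisfies $\E(M)\ge\OD$.

Define the mass of a set $G$ as $\sum_{i\in G}p_i$; the mass of $[k]$ is less than $2$. Starting from the singletons of $[k]$, repeatedly merge two groups whose masses are both at most $\theta/2$. At the end there are at most $4/\theta+1\le5/\theta$ groups, and each is a singleton or has mass at most $\theta$.

Let $p_G$ be the restriction of $p$ to a group $G$. If $G$ is a singleton, then $\phi(G)=p_G$. Otherwise $v(G)\le\theta/(1-\theta)$, and so $\phi(G)\ge(1-\theta)p_G$. In both cases, Lemma~\ref{lem:thin} gives $\E(Y(p_G))\le\OS/(1-\theta)$. It also shows that $Y(p_G)$ dominates the largest load within $G$.

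We use the self-bounding inequality \citep[Theorem~6.12]{BLM}. Let $f\ge0$ be a function of independent variables. Suppose that there are functions $f_t$, not depending on the $t$-th variable, with $0\le f-f_t\le1$ and $\sum_t(f-f_t)\le f$. Then $\E(e^{\theta f})\le\exp((e^\theta-1)\E(f))$.

These conditions hold for $f=Y(p_G)$, with $f_t$ the maximum load without customer $t$. Indeed, $f_t<f$ only if $t$ picked the unique most loaded product. Therefore,
\[
e^{\theta\,\E(M)}\le\E(e^{\theta M})\le\sum_G\E\big(e^{\theta Y(p_G)}\big)\le\frac5\theta\cdot\exp\Big(\frac{e^\theta-1}{1-\theta}\cdot\OS\Big).
\]
For $\theta\le1/2$, we have $\frac{e^\theta-1}{\theta(1-\theta)}\le\frac{1+\theta}{1-\theta}\le1+4\theta$, which proves \eqref{eq:additive}. The last assertion follows by taking $\theta=\sqrt{(\ln s)/s}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{The ratio.}
We retune the example of \citet{EIS}, which has $T=2$ and unit weights. Let all weights equal the positive root $w=1.137158\ldots$ of $3w^3=3w+1$. Offer everything to the first customer, and offer only the chosen product to the second. As $n\to\infty$, the value of this policy tends to $1+w/(1+w)=1.532088\ldots$.

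A static assortment of $k$ products has value
\[
g(k)=1+\frac{kw^2-1}{(1+kw)^2}.
\]
The derivative of $g$ has the sign of $w+2-kw^2$, so $g$ is unimodal. The equation defining $w$ is equivalent to $g(2)=g(3)$. Hence $\OS=g(2)=1.147955\ldots$, and the ratio tends to $1.33462\ldots$.

\paragraph{The difference.}
Take two products of weight $w=T^{-1/3}$ and fix $f\in(0,1]$. Offer both to the first $\lfloor fT\rfloor$ customers, and then offer only a more loaded one.

After the first phase, the difference $L_1-L_2$ of the loads has mean zero and variance $(2f+o(1))T^{2/3}$. By the central limit theorem and uniform integrability, $\frac12\E|L_1-L_2|=(\sqrt{f/\pi}+o(1))T^{1/3}$. Each load has mean $\lfloor fT\rfloor p_1-(f+o(1))T^{1/3}$. So the value of the policy is
\[
Tp_1+\big(\sqrt{f/\pi}-f+o(1)\big)T^{1/3}.
\]
Taking $f=1$ shows that, for large $T$, offering both products statically is worse than offering one. Hence $s=Tp_1\sim T^{2/3}$. Taking $f=1/(4\pi)$ completes the proof. \qed

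\section{The Dynamic Setting: Polynomial-Time $(1-\eps)$-Approximate Policy}\label{sec:eptas}

\subsection{Main result}

\begin{theorem}\label{thm:eptas}
For every $\eps>0$, there is a randomized policy for \DMLA\ whose expected maximum load is at least $(1-\eps)\cdot\OD$. All of its assortments are computed in $2^{\poly(1/\eps)}n^{O(1)}$ total time.
\end{theorem}

The expectation is over both the customers and the policy's coins, while the time bound always holds. We count arithmetic operations and random draws. The only irrational probabilities involved are truncated Poisson ones, and approximating them to polynomially many bits has a negligible effect. We assume $\eps\le1/10$ and prove a guarantee of $1-9\eps$; rescaling $\eps$ gives the theorem.

\paragraph{Technical overview.}
Section~\ref{sec:gap} lets us assume that the total weight and the optimum are both $\poly(1/\eps)$. The first bound makes it enough to revise the assortment $\poly(1/\eps)$ times. The second, together with the exchange lemma, lets us describe each revision by $\poly(1/\eps)$ numbers. A program with so few rounds and actions can be solved by sampling, however many states it has.

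\subsection{Useful claims}

\paragraph{Preprocessing.}
We apply the following reductions in order.
\begin{enumerate}
\item If $v_1\ge1/\eps$, always offer $\{1\}$, obtaining at least $T/(1+\eps)$. If $V\le\eps$, always offer $\Nc$, which suffices by \eqref{eq:small}.
\item Under any policy, each load $L_i$ satisfies $\E(e^{\eps L_i})\le\exp((e^\eps-1)Tp_1)$. Summing over $i$ gives $\OD\le(1+\eps)Tp_1+\eps^{-1}\ln n$. So if $Tp_1\ge\eps^{-2}\ln n$, always offer $\{1\}$. Otherwise, since $p_1\ge\eps/(2n)$, we have $T\le2n\eps^{-3}\ln n$.
\item If $V>1/\eps$, keep only the shortest prefix of weight at least $1/\eps$. By Lemma~\ref{lem:prefix}, this loses a factor of at most $1+\eps$. From now on, all notation refers to the reduced instance.
\item Compute an optimal static assortment by Theorem~\ref{thm:static}. If $\OS\ge\Gamma:=\lceil\eps^{-2}\ln(5/\eps)\rceil$, always offer it; by \eqref{eq:additive}, $\OD\le(1+5\eps)\OS$.
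\end{enumerate}
In the remaining case, Theorem~\ref{thm:gap} and the bound $\OD\ge V/(1+V)$ give
\begin{equation}\label{eq:regime}
\eps<V<2/\eps,\qquad \eps/2\le\OD\le2\Gamma,\qquad T\le\poly(n,1/\eps).
\end{equation}

\paragraph{Parameters.}
Set
\[
B=\Big\lceil\frac{2\Gamma}\eps\Big\rceil,\qquad \delta=\frac{\eps^2}{2B},\qquad \Delta=\frac{\delta\eps T}{1+V},\qquad H=\Big\lceil\frac T{\delta\Delta}\Big\rceil .
\]
Then $B$ and $H$ are at most $\poly(1/\eps)$, and $\delta B=\eps^2/2\le\eps\cdot\OD$.

\begin{lemma}\label{lem:cap}
The maximum load $M$ of any $\Nc$-feasible process with at most $T$ customers satisfies $\E(\min\{M,B\})\ge\E(M)-\eps\cdot\OD$.
\end{lemma}
\begin{proof}
By Markov's inequality, $\P(M\ge B)\le\OD/B\le\eps$. Once the maximum load first reaches $B$, its further increase is at most the maximum load generated by the remaining customers alone. The conditional expectation of the latter is at most $\OD$.
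\end{proof}

\subsection{Constructing the policy}

\paragraph{Step 1: Reducing the number of rounds.}
The \emph{batched program} has $H$ rounds. Its state is $(\ell,t)$, where $t$ is the number of remaining customers, and it starts at $(0,T)$. An action is a vector $x$ with $0\le x\le v$. The round then serves
\[
\min\{t,\ \mathrm{Poisson}((1+|x|)\Delta)\}
\]
customers, each of whom picks product $i$ with probability $x_i/(1+|x|)$.

This is an allocation program with $c_i=v_i$ and $\bar\sigma=V$. Its policies can be implemented in the original problem: draw the size of the round, and serve its customers using Lemma~\ref{lem:mix}. Customers left after round $H$ are offered nothing.

The next lemma is proved in Appendix~\ref{app:batch}. The idea is to run every product $\Delta$ time units ahead of an optimal policy, so that the policy's next $\Delta$ units can be simulated before any further decision is made.

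\begin{lemma}\label{lem:batch}
The batched program has value $J_H(0,T)\ge(1-4\eps)\cdot\OD$.
\end{lemma}

\paragraph{Step 2: Reducing the number of actions.}
Call the set of products with load $m$ \emph{level $m$}. Given numbers $y_0,y_1,\ldots\ge0$, define the \emph{greedy action} as follows. In each level $m$, scan the products by increasing index, and raise each $x_i$ from $0$ to $v_i$. Stop as soon as the level's total reaches $y_m$ or its products run out. Let
\[
\eta=\frac\eps H,\qquad y_{\min}=\frac{\eps^2}{2H(T+1)\Delta},\qquad
\Yc=\{0\}\cup\big(\{y_{\min}(1+\eta)^j:j=0,1,\dots\}\cap[0,V]\big).
\]

\begin{lemma}\label{lem:round}
Some policy for the batched program uses only greedy actions with all $y_m\in\Yc$, and has value at least $(1-\eps)J_H(0,T)-\eps\cdot\OD$.
\end{lemma}

The proof appears in Appendix~\ref{app:round}. We now define the \emph{reduced program}. It is the batched program restricted to these actions, frozen at the end of any round in which the maximum load $M$ reaches $B$, and given the reward $\min\{M,B\}$. Only the levels $0,\dots,B-1$ need actions, so there are $A=|\Yc|^B$ of them. By Lemmas~\ref{lem:cap}--\ref{lem:round}, its value is at least
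\[
\big((1-\eps)(1-4\eps)-2\eps\big)\cdot\OD\ge(1-7\eps)\cdot\OD .
\]

\paragraph{Step 3: Sampling.}
Let $R_r(s)$ be the optimal value of the reduced program in state $s$ with $r$ rounds left. Let $R_r(s,y)$ be this value when the first action is $y$. Put $C=\lceil16AB^2H^4/\eps^4\rceil$.

Following \citet{KMN}, define estimates recursively, starting from $\widetilde R_0=R_0$. The estimate $\widetilde R_r(s,y)$ is the average of $C$ independent copies of $\widetilde R_{r-1}(s')$. Each copy uses a freshly simulated successor $s'$ of $(s,y)$. We then set $\widetilde R_r(s)=\max_y\widetilde R_r(s,y)$. In each actual round, our policy computes fresh estimates at the current state and plays a maximizing action.

\subsection{Concluding the proof of Theorem~\ref{thm:eptas}}

\paragraph{Approximation guarantee.}
Let $e_0=0$ and $e_r=\sup_s\E(\max_y|\widetilde R_r(s,y)-R_r(s,y)|)$. Each estimate $\widetilde R_r(s,y)$ has bias at most $e_{r-1}$. Its variance is at most $B^2/C$, since all estimates lie in $[0,B]$. Bounding the largest deviation by the square root of the sum of squared deviations, we get
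\[
e_r\le e_{r-1}+B\sqrt{A/C}\le e_{r-1}+\frac{\eps^2}{4H^2}.
\]
Thus $e_r\le\eps^2/(4H)$ for $r\le H$.

With $r$ rounds left, the chosen action $y$ satisfies $\E(R_r(s)-R_r(s,y))\le2e_r$. These losses telescope over the $H$ rounds to at most $\eps^2/2\le\eps\cdot\OD$. Our policy therefore obtains at least $(1-8\eps)\cdot\OD$ on the reduced instance. This is at least $1-9\eps$ times the original optimum.

\paragraph{Running time.}
Since $H\Delta\le2T/\delta$, we have $V/y_{\min}\le\poly(1/\eps)\cdot T^2$. Hence $|\Yc|\le\poly(1/\eps)\cdot\ln(eT)$. The policy simulates
\[
O\big(H(AC)^H\big)\le2^{\poly(1/\eps)}\cdot(\ln(eT))^{\poly(1/\eps)}
\]
transitions, each in time polynomial in $n$, $T$, and $1/\eps$. Finally, $(\ln(eT))^j\le j!\cdot eT$ for every integer $j\ge0$, and $T\le\poly(n,1/\eps)$ by \eqref{eq:regime}. The total time is therefore $2^{\poly(1/\eps)}n^{O(1)}$. \qed

\section{Concluding Remarks}

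\paragraph{The exact adaptivity gap?}
We have not determined the gap; we only show that it lies in $[1.3346,2]$. By Theorem~\ref{thm:gap}, ratios bounded away from $1$ occur only in instances with bounded optimal load. Our factor $2$ is lost in a single thinning step, which ignores the possibility that thinning changes the most loaded product. A sharper bound might exploit this possibility.

\paragraph{A fully polynomial scheme?}
The dependence on $1/\eps$ in Theorem~\ref{thm:eptas} is exponential and far from practical. We do not know whether it can be made polynomial, or whether the sampling step can be derandomized.

\appendix

\section{Proofs from Section~\ref{sec:static}}\label{app:static}

\subsection{Proof of Lemma~\ref{lem:ratio}}

Let $N=T-1$, $Z=1+|u|$, and $w_y=u_i^y/y!$. Define
\[
c(m,x)=[z^m]\Big(e^z\prod_{j\in\Nc\setminus\{i,k\}}E_x(u_jz)\Big).
\]
This coefficient is positive for $m\ge0$ and zero for $m<0$. It is non-decreasing in $x$ and does not depend on $u_k$. Summing the multinomial formula over the load $x$ of $k$ and the load $y$ of $i$ gives
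\[
\lambda_k=\frac{N!}{Z^N}\sum_{x=0}^N\frac{u_k^x}{x!}\,\alpha_x,\qquad
\lambda_i=\frac{N!}{Z^N}\sum_{x=0}^N\frac{u_k^x}{x!}\,\beta_x,
\]
where
\[
\alpha_x=\sum_{y=0}^xw_y\,c(N-x-y,\,x)>0,\qquad
\beta_x=\sum_{y\ge x}w_y\,c(N-x-y,\,y).
\]

\begin{claim}\label{cl:tp}
For $m,x\ge0$, the ratio $\rho(m,x)=c(m-1,x)/c(m,x)$ is non-decreasing in $m$ and non-increasing in $x$.
\end{claim}

We use this claim to show that $\beta_x/\alpha_x$ is non-increasing. Fix $x<N$. If $N<2x$, then $\beta_x=\beta_{x+1}=0$. Otherwise, put $\rho^*=\rho(N-2x,x)$.

For $y\le x$, the number $m=N-x-y$ is at least $N-2x$. Therefore
\[
c(m-1,x+1)\ge c(m-1,x)=\rho(m,x)\,c(m,x)\ge\rho^*c(m,x).
\]
Summing with weights $w_y$ gives $\alpha_{x+1}\ge\rho^*\alpha_x$.

For $y\ge x+1$, the number $m=N-x-y$ is less than $N-2x$. If $m\ge0$, then $\rho(m,y)\le\rho(m,x)\le\rho^*$. So $c(m-1,y)\le\rho^*c(m,y)$, and this also holds trivially when $m<0$. Summing gives $\beta_{x+1}\le\rho^*\beta_x$.

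Together, these bounds yield $\beta_{x+1}\alpha_x\le\rho^*\beta_x\alpha_x\le\beta_x\alpha_{x+1}$, as required.

Finally, let $\alpha(a)=\sum_x\alpha_xa^x/x!$ and $\beta(a)=\sum_x\beta_xa^x/x!$. For $0<a<b$,
\[
\beta(a)\alpha(b)-\beta(b)\alpha(a)=\sum_{x<x'}\frac{(\beta_x\alpha_{x'}-\beta_{x'}\alpha_x)(a^xb^{x'}-a^{x'}b^x)}{x!\,x'!}\ge0 .
\]
Hence $\lambda_i/\lambda_k=\beta(u_k)/\alpha(u_k)$ is non-increasing. \qed

\subsection{Proof of Claim~\ref{cl:tp}}

Consider non-negative sequences on $\mathbb{Z}$ that vanish at negative indices. Write $f\preceq g$ if $f(m)g(m')\ge f(m')g(m)$ for all $m<m'$. Call a sequence $h$ log-concave if its support is an interval and $h(m)^2\ge h(m-1)h(m+1)$ for all $m$.

If $f\preceq g$ and $h$ is log-concave, then $f*h\preceq g*h$. Indeed, for $m<m'$, the difference $(f*h)(m)(g*h)(m')-(f*h)(m')(g*h)(m)$ equals
\[
\sum_{r<r'}\big(f(r)g(r')-f(r')g(r)\big)\big(h(m-r)h(m'-r')-h(m-r')h(m'-r)\big),
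\]
and both factors are non-negative. Taking $g(m)=f(m-1)$ shows that convolution preserves log-concavity.

The coefficient sequences of $e^z$ and $E_x(uz)$ are log-concave. Hence so is $c(\cdot,x)$, which proves monotonicity in $m$.

Next, the coefficient sequence of $E_x(uz)$ precedes that of $E_{x+1}(uz)$ under $\preceq$. Replace the factors $E_x$ by $E_{x+1}$ one at a time. Each replacement moves the product up in the order $\preceq$. All these products have positive coefficients for $m\ge0$, so the order is transitive on them. Thus $c(\cdot,x)\preceq c(\cdot,x+1)$, which proves monotonicity in $x$. \qed

\section{Proofs from Section~\ref{sec:gap}}\label{app:exchange}

\subsection{A claim about two products}

Call $\Psi:\mathbb{Z}^2\to\mathbb{R}$ \emph{admissible} if it is convex along each line $a+b=\mathrm{const}$, and $\Psi(a,b)\ge\Psi(b,a)$ whenever $a\ge b$. An admissible function satisfies
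\begin{equation}\label{eq:star}
\Psi(a,b)\ge\Psi(a',b')\qquad\text{if }a+b=a'+b'\text{ and }a\ge\max\{a',b'\},
\end{equation}
because $(a',b')$ lies between $(a,b)$ and $(b,a)$. For $w\in[0,1]$, define
\[
K_w\Psi(a,b)=w\,\Psi(a+1,b)+(1-w)\,\Psi(a,b+1).
\]

\begin{claim}\label{cl:two}
Let $\Psi$ be admissible, and let $w'\in[0,1]$ satisfy $w'\ge\max\{w,1-w\}$. For all $a\ge b$ and $h\ge0$,
\[
\text{(i)}\quad K_{w'}^h\Psi(a,b)\ge K_w^h\Psi(a,b),\qquad\qquad
\text{(ii)}\quad K_{w'}^h\Psi(a,b)\ge K_w^h\Psi(b,a).
\]
\end{claim}
\begin{proof}
For (i), let $g(k)=\Psi(a+k,b+h-k)$. Then $f(w):=K_w^h\Psi(a,b)$ is the expectation of $g$ at a $\mathrm{Binomial}(h,w)$ variable. It is convex in $w$, since $f''$ is $h(h-1)$ times an average of second differences of $g$.

For $k>h/2$, \eqref{eq:star} gives $g(k)\ge g(h-k)$. Under $w'\ge1/2$, the outcome $k$ is also at least as likely as $h-k$. Pairing these outcomes shows that $f(w')\ge f(1-w')$. Since $w\in[1-w',w']$, convexity gives $f(w)\le f(w')$.

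We prove (ii) by induction on $h$, for all $w\in[1-w',w']$ at once. The case $h=0$ is admissibility. Assume (ii) for $h$, and let $\Psi'=K_{w'}^h\Psi$. This function inherits convexity, so it is admissible by (ii) with $w=w'$. If $a=b$, then (ii) for $h+1$ is the same as (i). If $a\ge b+1$, then
\begin{align*}
K_w^{h+1}\Psi(b,a)&=w\,K_w^h\Psi(b+1,a)+(1-w)\,K_w^h\Psi(b,a+1)\\
&\le w\,\Psi'(a,b+1)+(1-w)\,\Psi'(a+1,b)\\
&\le(1-w')\,\Psi'(a,b+1)+w'\,\Psi'(a+1,b)=K_{w'}^{h+1}\Psi(a,b).
\end{align*}
The first inequality is the induction hypothesis. The second uses $w'\ge1-w$ and \eqref{eq:star} for $\Psi'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exchange}}

The actions and the law of the increments do not depend on $\ell$. Averages and maxima preserve convexity, so every $J_r(\cdot,t)$ is convex along the direction $e_i-e_j$, where $e_i$ and $e_j$ are unit vectors.

Let $\ell^{ij}$ denote $\ell$ with coordinates $i$ and $j$ swapped. We show by induction on $r$ that
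\begin{equation}\label{eq:swap}
J_r(\ell,t)\ge J_r(\ell^{ij},t)\qquad\text{whenever }\ell_i\ge\ell_j,
\end{equation}
proving the lemma along the way. For $r=0$, equality holds.

Assume \eqref{eq:swap} for $r-1$, and let $x$ be an action. Then $x'$ is also an action, since $|x'|=|x|$ and $x'_j\le x_j$. Moreover, $x'_i\ge\max\{x_i,x_j\}$, because $c_i\ge c_j$.

Under $x$ and $x'$, the following have the same joint law: the next value of $t$, the hits outside $\{i,j\}$, and the number $h$ of hits in $\{i,j\}$. Condition on them. As a function of the two remaining loads, $J_{r-1}$ is then an admissible function $\Psi$.

Apply Claim~\ref{cl:two} with $w=x_i/(x_i+x_j)$ and $w'=x'_i/(x_i+x_j)$. If $x_i+x_j=0$, then $h=0$ and we may take $w=w'=1$. Averaging over the conditioning gives
\[
Q_r(\ell,t,x')\ge\max\{Q_r(\ell,t,x),\ Q_r(\ell^{ij},t,x)\}.
\]
The first bound is the lemma. Maximizing the second over $x$ gives \eqref{eq:swap} for $r$. \qed

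\section{Proofs from Section~\ref{sec:eptas}}

We use the following equivalent description of a round with action $x$. Product $i$ produces $\mathrm{Poisson}(x_i\Delta)$ \emph{rings}, and option $0$ produces $\mathrm{Poisson}(\Delta)$ rings, all independently. These are listed in random order after the rings of earlier rounds. The first $T$ rings overall are the customers' choices.

By backward induction, $J$ and $Q$ also bound policies that use auxiliary information, provided that each round has this law conditional on the past.

\subsection{Proof of Lemma~\ref{lem:batch}}\label{app:batch}

Let $T'=T-\lfloor\eps T\rfloor$, and let $\mathcal{A}$ be an optimal policy for $T'$ customers, with maximum load $M$. By Lemma~\ref{lem:thin}(c), $\E(M)\ge(1-\eps)\OD$.

\paragraph{Running $\mathcal{A}$ in continuous time.}
Give each $i\in\{0,\dots,n\}$ an independent Poisson process of rate $v_i$, called its clock, where $v_0=1$. While $\mathcal{A}$ offers $S$, run the clocks in $S\cup\{0\}$ and pause the others. The next ring is the next customer's choice. By memorylessness, these choices have the correct MNL probabilities.

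Let $\tau$ be the time of ring number $T'$, after which all clocks are paused. Let $s_i(z)$ be the time for which clock $i$ has run by time $z$. Clock $0$ runs until $\tau$, so $\E(\tau)\le T$.

\paragraph{The batched policy.}
The batched policy reads the same clocks. A round with action $x$ reads the next $x_i\Delta/v_i$ time units of clock $i$, and the next $\Delta$ units of clock $0$. When $x$ depends only on what has already been read, the round has the required law.

Round $1$ uses $x=v$. We maintain the invariant that, after round $b$, clock $i$ has been read up to $s_i((b-1)\Delta)+\Delta$. This is at least $s_i(b\Delta)$, so the run of $\mathcal{A}$ up to time $b\Delta$ is known. If $\tau>b\Delta$, round $b+1$ uses
\[
x_i=v_i\cdot\frac{s_i(b\Delta)-s_i((b-1)\Delta)}{\Delta}\in[0,v_i],
\]
which preserves the invariant. Otherwise, all later rounds use $x=0$.

\paragraph{Analysis.}
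Let $X$ be the total number of rings in the windows $(s_i(\tau),s_i(\tau)+\Delta]$, for $i=0,\dots,n$. By memorylessness, $X$ is Poisson with mean $(1+V)\Delta=\delta\eps T$. Call an outcome \emph{good} if $\tau\le H\Delta$ and $X\le\eps T$. By Markov's inequality, each condition fails with probability at most $\delta$.

On a good outcome, consider the end of round $\lceil\tau/\Delta\rceil\le H$. Each clock $i$ has been read up to a point in $[s_i(\tau),s_i(\tau)+\Delta]$. So the batched policy has read every ring of $\mathcal{A}$, and at most $T'+X\le T$ rings in total. All of these count as choices, so its maximum load is at least $M$. By Lemma~\ref{lem:cap},
\[
J_H(0,T)\ge\E(\min\{M,B\})-2\delta B\ge(1-\eps)\OD-\eps\cdot\OD-2\eps\cdot\OD . \qed
\]

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

Let $\kappa=\eps^2/(2H)$. Fix a reachable state $(\ell,t)$ with $r$ rounds left, and an optimal action $x$. Let $y_m$ be the total of $x$ on level $m$, and round it down to $\hat y_m\in\Yc$. Either $\hat y_m\ge(1-\eta)y_m$, or $\hat y_m=0$ and $y_m<y_{\min}$; call a level of the second kind \emph{small}. Obtain $\hat x$ by scaling $x$ on each level so that its total is $\hat y_m$.

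\paragraph{Rounding loses little.}
Run an optimal policy starting with $x$ as a reference. Build a second run from the same rings, except that each ring of product $i$ in the first round is independently deleted with probability $1-\hat x_i/x_i$. The second run is a valid policy with first action $\hat x$. Deleting rings only moves the others earlier in the list. So every surviving ring that counts in the reference run also counts in the second.

Condition on the reference run, and consider a most loaded product at its end. Unless this product started in a small level, it loses at most an $\eta$-fraction of its load in expectation. There are at most $T+1$ levels, so the expected number of first-round rings in small levels is at most $(T+1)y_{\min}\Delta=\kappa$. Hence
\begin{equation}\label{eq:onestep}
Q_r(\ell,t,\hat x)\ge(1-\eta)J_r(\ell,t)-\kappa .
\end{equation}

\paragraph{Making the action greedy.}
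Among the actions with level totals $\hat y$, take one that maximizes $Q_r$ and, subject to that, minimizes $\sum_iix_i$. By Lemma~\ref{lem:exchange}, it has no pair $i<j$ in the same level with $x_i<v_i$ and $x_j>0$. It is therefore the greedy action for $\hat y$, and it also satisfies \eqref{eq:onestep}.

Use this action in every state. By induction on $r$, the resulting policy has value at least $(1-\eta)^rJ_r(\ell,t)-r\kappa$. Finally, $(1-\eta)^H\ge1-\eps$ and $H\kappa=\eps^2/2\le\eps\cdot\OD$. \qed

\end{document}
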